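\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\mfA}{\mathfrak A}
\newcommand{\mfB}{\mathfrak B}
\newcommand{\mfI}{\mathfrak I}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcK}{\mathcal K}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dec}{dec}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Promise Constraint Satisfaction and Linear Algebra]{Promise Constraint Satisfaction and the Limits of Linear Algebra over Fields}
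\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A promise constraint satisfaction problem asks us to distinguish the structures that map homomorphically to a fixed finite structure $\mfA$ from those that do not even map to a second finite structure $\mfB$. When $\mfA=\mfB$, a recent theorem of Zhuk shows that iteration and linear algebra over finite fields suffice for every problem on the tractable side of the dichotomy. All these problems are therefore definable in rank logic.

We prove that this fails in the presence of a promise, already for structures with two elements. We give an explicit Boolean template whose promise problem is decided in polynomial time by one system of linear equations over the integers, but by no sentence of $\LA^\omega$, the finite-variable infinitary logic with all linear-algebraic operators over all fields. In particular, the problem is not solvable in rank logic. The result is unconditional. Its proof shows that one bit per variable, the parity of a $3$-adic valuation, can enforce linear equations modulo all powers of $3$.
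\end{abstract}

\maketitle

\section{Introduction}

The constraint satisfaction problem (CSP) of a finite structure $\mfA$ is to decide whether a given structure has a homomorphism to $\mfA$. By the theorem of Bulatov and Zhuk~\cite{Bul17,Zhuk20}, it is in PTIME if $\mfA$ has a weak near-unanimity polymorphism, and NP-complete otherwise. In the promise version $\PCSP(\mfA,\mfB)$ we need only separate the structures that map to $\mfA$ from those that do not map to $\mfB$. No dichotomy is known here, and it is a central question which algorithmic methods the tractable cases require (see~\cite{BBKO21}). One of the basic methods is the \emph{affine integer relaxation} (AIP), which solves a system of linear equations over $\Z$~\cite{BG19,BBKO21}.

Descriptive complexity gives us a way to prove that a method is indispensable. For instance, linear equations over a finite field are not definable in fixed-point logic with counting (FPC)~\cite{ABD09}, so no combination of propagation and counting can replace Gaussian elimination. This observation led to \emph{rank logic}~\cite{DGHL09,GP19}, which adds operators for the rank of definable matrices over finite fields. Rank logic is in turn contained in the \emph{linear-algebraic logic} $\LA^\omega$ of Dawar, Gr\"adel and Pakusa~\cite{DGP19}, which has an operator for every property of tuples of matrices that is invariant under a change of basis. A lower bound for $\LA^\omega$ thus applies to any extension of fixed-point logic by linear algebra over fields.

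Two kinds of such lower bounds are relevant to us. It is shown in~\cite{DGP19} that operators of characteristic different from $p$ cannot solve linear equations over $\F_p$. This concerns a finite template, but only a fragment of the logic. For full rank logic, and then for all of $\LA^\omega$, a separation from PTIME was obtained by Lichter~\cite{Lic23} and by Dawar, Gr\"adel and Lichter~\cite{DGL23}. They use structures in the style of Cai, F\"urer and Immerman~\cite{CFI92} over the rings $\Z/2^e$, where $e$ grows with the number of variables. The resulting problem has no finite template.

For CSPs without a promise, this limitation has turned out to be unavoidable. Barto, Hadek and Zhuk~\cite{BHZ26} showed that equations modulo $p^2$ can be solved by linear algebra over $\F_p$. Zhuk~\cite[Theorem~1.1]{Zhuk26} then proved that every finite CSP with a weak near-unanimity polymorphism is solved by an iterated combination of arc consistency and linear systems over prime fields. His algorithm is readily expressed in rank logic. So the integers can always be replaced by fields, and rank logic defines the whole tractable side of the dichotomy.

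This leaves open whether the same holds for promise problems with finite templates. It is known that these can behave differently from CSPs. Unless $\mathrm P=\mathrm{NP}$, there are tractable templates $(\mfA,\mfB)$ with no tractable finite structure between $\mfA$ and $\mfB$~\cite{Barto19}, and some of these are not solvable in FPC either~\cite{Mot25}. Moreover, Larrauri~\cite{Lar25} showed that templates solved by AIP can encode tilings of an infinite grid. However, these results give no lower bound for rank logic.

We answer the question in the negative. There are two-element structures $\mfA$ and $\mfB$ such that $\PCSP(\mfA,\mfB)$ is solved by AIP, but not by any sentence of $\LA^\omega$. Hence rank logic does not solve all tractable promise problems, and the field version of Zhuk's algorithm does not extend to them, whatever level and primes are chosen. The size of the domains is the least possible.

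The difficulty is that a fixed finite template has to enforce equations modulo $3^e$ for unbounded $e$. Our template rounds an integer $a$ to a bit which, in the interesting case, is the parity of the $3$-adic valuation of $2a-1$. A single such bit says little about $a$. But if $w$ is prime to $3$, then the bits of $a,a+w,a+2w,\dots$ determine $(2a-1)/w$ to any desired $3$-adic precision. We cannot simply write such a progression into the instance, because the instance has to be indistinguishable from one with a solution in $\{0,1\}$. Instead, we combine \emph{two} unsolvable systems of equations. The second system forces every homomorphism to $\mfB$ to supply long progressions, and with their help we extract a solution of the first. Both systems look solvable to linear algebra over fields.

Several ingredients have antecedents. Colourings of the integers by $p$-adic data go back to Rado~\cite{Rado33}. Our instances are long-code instances as in~\cite{BBKO21}, and the use of the second system is related to the combinatorial gap theorem of Barto and Kozik~\cite{BK22}. The indistinguishability argument is a variant, for the prime $3$, of the one in~\cite{Lic23,DGL23}. In characteristic $3$ it uses Lichter's idea of blurring a twist. In all other characteristics it uses the idea, due to~\cite{DGP19}, of applying Maschke's theorem to an Abelian group of coprime order. We prove this part in full, since the published statements do not cover our instances.

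\section{Preliminaries}

All structures are finite and relational, and $\mfI\to\mfA$ means that there is a homomorphism from $\mfI$ to $\mfA$. We let $\N=\{0,1,\dots\}$ and $[s]=\{1,\dots,s\}$. For numbers $a_1,\dots,a_s$, sets $E_1,\dots,E_s$ and $S\subseteq[s]$ we write
\[ a_S=\sum_{l\in S}a_l, \qquad E_S=\bigcup_{l\in S}E_l. \]
The symbols $\Z_3$ and $\Q_3$ denote the $3$-adic integers and numbers, and $\val$ is the $3$-adic valuation, with $\val(0)=\infty$. For $\theta,\theta'\in\Q_3$, the congruence $\theta\equiv\theta' \pmod{3^j}$ means that $\val(\theta-\theta')\geq j$.

\subsection*{Promise Problems}
A \emph{template} is a pair $(\mfA,\mfB)$ of structures of the same finite signature with $\mfA\to\mfB$. It is \emph{Boolean} if both universes are $\{0,1\}$. An algorithm, or a sentence, \emph{solves} $\PCSP(\mfA,\mfB)$ if it accepts every $\mfI$ with $\mfI\to\mfA$ and rejects every $\mfI$ with $\mfI\not\to\mfB$.

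\subsection*{The Affine Integer Relaxation}
Given $\mfI$, the AIP algorithm introduces integer unknowns $\lambda_x(a)$ for $x\in I$ and $a\in A$, and $\lambda_{R,\bar x}(\bar a)$ for each relation symbol $R$, each $\bar x\in R^\mfI$ and each $\bar a\in R^\mfA$. It accepts if the equations
\[ \sum_{a\in A}\lambda_x(a)=1, \qquad \sum_{\bar a\in R^\mfA,\ a_i=a}\lambda_{R,\bar x}(\bar a)=\lambda_{x_i}(a) \]
have a common solution. This can be tested in polynomial time~\cite{KB79}. Clearly, AIP accepts whenever $\mfI\to\mfA$.

\subsection*{Linear-Algebraic Logic}
Two tuples $(M_1,\dots,M_s)$ and $(M'_1,\dots,M'_s)$ of square matrices over a field $\F$ are \emph{simultaneously similar} if there is an invertible matrix $D$ over $\F$ with $M'_iD=DM_i$ for all $i$.

The formulae of $\LA^k$ use only the variables $x_1,\dots,x_k$. They are built from atomic formulae by negation, arbitrary conjunctions, existential quantification and the following rule. Let $\mcK$ be a class of $s$-tuples of square matrices over some field that is closed under simultaneous similarity, and let $\bar x,\bar y$ be $\ell$-tuples that together consist of $2\ell$ distinct variables. Then $\mathcal Q_\mcK\,\bar x\bar y\,(\phi_1,\dots,\phi_s)$ is a formula. In a structure $\mfI$, each $\phi_i$ defines a $0$-$1$ matrix with rows and columns indexed by the values of $\bar x$ and $\bar y$ in $I^\ell$. The formula is true if the tuple of these matrices belongs to $\mcK$. We set $\LA^\omega=\bigcup_k\LA^k$.

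This is the logic of~\cite{DGP19} for the set of all primes, in the normal form used there, except that we also admit infinite fields. It contains FPC and rank logic, including the version of rank logic in which the prime is part of the input. Structures that satisfy the same sentences of $\LA^k$ are also equivalent under the $k$-dimensional invertible-map test of Dawar and Holm~\cite{DH17}, for all primes. We refer to~\cite{DGP19,DGL23} for these facts.

\subsection*{Two Facts from Representation Theory}
We need the following classical results (see~\cite{CR62}). Let $\Gamma$ be a finite Abelian group and let $\F$ be an algebraically closed field whose characteristic does not divide $|\Gamma|$. By \emph{Maschke's theorem}, every finite-dimensional representation of $\Gamma$ over $\F$ is a direct sum of subspaces on each of which $\Gamma$ acts by a character $\Gamma\to\F^\times$. By the \emph{Noether--Deuring theorem}, two tuples of matrices over any field that are simultaneously similar over an extension field are simultaneously similar over the field itself.

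\section{A Boolean Template}\label{sec:template}

The template is obtained by rounding integers to bits. Define $\chi\colon\Z\to\{0,1\}$ by
\[ \chi(a)=\begin{cases} 0 & \text{if } a\equiv0 \pmod 3,\\ 1 & \text{if } a\equiv1\pmod 3,\\ \val(2a-1)\bmod 2 & \text{if } a\equiv 2\pmod 3.\end{cases} \]
Throughout the paper we fix $r=3^8$. No attempt has been made to optimise this constant.

\begin{defi}\label{def:template}
The structures $\mfA$ and $\mfB$ have universe $\{0,1\}$ and signature $\{\approx,R\}$. The binary symbol $\approx$ is interpreted as equality in both. The symbol $R$ has arity $2^r$, with positions indexed by the subsets of $[r]$, and
\begin{align*}
R^\mfA&=\{(a_S)_{S\subseteq[r]} : a\in\{0,1\}^r,\ a_{[r]}=1\},\\
R^\mfB&=\{(\chi(a_S))_{S\subseteq[r]} : a\in\Z^r,\ a_{[r]}=1\}.
\end{align*}
\end{defi}

Since $\chi(0)=0$ and $\chi(1)=1$, the identity is a homomorphism from $\mfA$ to $\mfB$. From now on, $(\mfA,\mfB)$ always denotes this template.

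\begin{lem}\label{lem:aip}
AIP solves $\PCSP(\mfA,\mfB)$.
\end{lem}
\begin{proof}
Suppose that AIP accepts $\mfI$ with a solution $\lambda$, and put $z(x)=\lambda_x(1)$. If $x\approx y$ holds in $\mfI$, then $z(x)=z(y)$. For a constraint $(x_S)_S\in R^\mfI$, let $a_1,\dots,a_r$ be the values that $\lambda$ gives to the $r$ tuples of $R^\mfA$. They sum to $1$, and $z(x_S)=a_S$ for all $S$. Hence $\chi\circ z$ is a homomorphism from $\mfI$ to $\mfB$.
\end{proof}

The proof also shows that a homomorphism to $\mfB$ can be found in polynomial time whenever $\mfI\to\mfA$.

Our reason for choosing the prime $3$ is that two values of $\chi$ carry both a residue and the parity of a valuation. Define the \emph{colour} of an integer $a$ to be
\[ \col(a)=\bigl(a\bmod 3,\ \val(2a-1)\bmod 2\bigr)\in\F_3\times\F_2. \]
We call its components the \emph{residue} and the \emph{bit}. Note that the bit can be $1$ only if the residue is $2$.

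\begin{lem}\label{lem:decode}
There is a function $\dec$ such that $\dec(\chi(a),\chi(1-a))=\col(a)$ for all $a\in\Z$.
\end{lem}
\begin{proof}
Put $\dec(0,1)=(0,0)$, $\dec(1,0)=(1,0)$ and $\dec(c,c)=(2,c)$. The claim is clear if $a\not\equiv2\pmod3$. If $a\equiv 2$, then also $1-a\equiv2$, and $2(1-a)-1=-(2a-1)$.
\end{proof}

\section{Flow Systems and the Instances They Define}

We next describe the equations that our instances encode. They are Tseitin equations on a complete graph, with the coefficient ring chosen so that an unsolvable system has many pseudo-solutions modulo $3$.

\subsection{Flow Systems}
Let $V$ be a non-empty finite set and let $K$ be $\Z$ or $\Z/3^e$. A \emph{flow} is a function $t\colon V\times V\to K$ with $t(u,w)=-t(w,u)$. The flows form an Abelian group $\Gamma$. We put $\partial t(u)=\sum_{w}t(u,w)$, so that $\sum_u\partial t(u)=0$.

For $U\subseteq V$, two flows lie in the same \emph{$U$-cell} if they agree on $U\times V$. A \emph{$U$-set} is a union of $U$-cells. The $U$-cells are the cosets of a subgroup of $\Gamma$, and they become finer as $U$ grows.

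A \emph{flow system} is a triple $\mcS=(V,K,b)$ with $b\colon V\to K$. It is \emph{finite} if $K$ is finite. A flow $t$ is \emph{correct on $U$} if $\partial t(u)=b(u)$ for all $u\in U$. This depends only on the $U$-cell of $t$, so we may speak of correct and incorrect $U$-cells. The system is \emph{unbalanced} if $\sum_u b(u)\neq0$. In that case no flow is correct on $V$.

\begin{defi}
A \emph{$d$-design} for $\mcS$ is a finitely supported weight function $\nu\colon\Gamma\to\F_3$ of total weight $1$ such that, whenever $|U|\leq d$, every incorrect $U$-cell has total weight $0$. The system $\mcS$ is \emph{$d$-consistent} if, whenever $|U|\leq d$, every correct $U$-cell contains the support of some $d$-design.
\end{defi}

Designs are the usual duals of Nullstellensatz refutations, and consistency in this sense is a form of \'O~Conghaile's cohomological consistency~\cite{OC22} with coefficients in $\F_3$.

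\subsection{Consistent Systems without Solutions}
The following lemma is an analogue of the designs of Beame and Riis~\cite{BR98} for the bijective pigeonhole principle. Its recursive proof is modelled on the blurring technique of~\cite{Lic23}. We write $\mathbf 1_\rho$ for the indicator function of a vertex $\rho$.

\begin{lem}\label{lem:design}
For every $d\geq0$ there are a finite set $V$, a vertex $\rho\in V$ and a power $\delta$ of $3$ such that $(V,\Z,\delta\mathbf 1_\rho)$ has a $d$-design.
\end{lem}
\begin{proof}
For $d=0$, take $V=\{\rho\}$ and $\delta=1$, and give weight $1$ to the zero flow.

Suppose that $V,\rho,\delta$ and a $d$-design $\nu$ are given. Let $q>d+1$ be a power of $3$. Let $V'$ consist of a new vertex $\rho'$ and disjoint copies $V_j$ of $V$, for $j\in[q+d+1]$, and let $\rho_j\in V_j$ be the copy of $\rho$. Consider a set $J\subseteq[q+d+1]$ of size $q$ and flows $t_j$ on $V_j$ for $j\in J$. They define a flow $t$ on $V'$ which, for $j\in J$, agrees with $t_j$ on $V_j\times V_j$ and has $t(\rho',\rho_j)=-t(\rho_j,\rho')=\delta$, and which is zero elsewhere. Put $\nu'(t)=\prod_{j\in J}\nu(t_j)$, and give all other flows weight $0$. We claim that $\nu'$ is a $(d+1)$-design for $(V',\Z,q\delta\mathbf 1_{\rho'})$. Let $|U|\leq d+1$.

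Suppose first that $\rho'\notin U$. Choose a set $H$ of exactly $d+1$ indices which contains every $j$ with $U\cap V_j\neq\emptyset$. The $U$-cell of $t$ is determined by $J\cap H$ and the flows $t_j$ for $j\in J\cap H$. If we fix these data and sum over the remaining choices, we obtain the weight
\[ \binom{q}{q-|J\cap H|}\prod_{j\in J\cap H}\nu(t_j). \]
As $q$ is a power of $3$ and $|J\cap H|<q$, this is $0$ unless $J\cap H=\emptyset$, in which case it is $1$. So the $U$-cell of the zero flow, which is correct, has weight $1$, and all other $U$-cells have weight $0$. The case $U=\emptyset$ shows that the total weight is $1$.

Now suppose that $\rho'\in U$, and let $C$ be a $U$-cell of non-zero weight. The flows $t$ as above that lie in $C$ are exactly those with a certain fixed set $J$ and with each $t_j$ in a certain fixed $(U\cap V_j)$-cell $C_j$. Thus the weight of $C$ is $\prod_{j\in J}\nu(C_j)$. Since $|U\cap V_j|\leq d$, every $C_j$ is correct. For these flows we have $\partial t(\rho')=q\delta$, while on $V_j$ the function $\partial t$ equals $\partial t_j-\delta\mathbf 1_{\rho_j}$ if $j\in J$, and $0$ otherwise. Hence $C$ is correct.
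\end{proof}

\begin{thm}\label{thm:systems}
For every $d$ there is a finite flow system that is unbalanced and $d$-consistent.
\end{thm}
\begin{proof}
Take $V_0,\rho,\delta$ and a $d$-design from Lemma~\ref{lem:design}. Let $K=\Z/(3\delta)$, let $V$ have $|V_0|+d$ elements, and let $b\colon V\to K$ be any function with sum $\delta$. Then $(V,K,b)$ is unbalanced.

Let $|U_0|\leq d$ and let $t_0$ be correct on $U_0$. Identify $V_0$ with a subset of $V\setminus U_0$. Extend flows on $V_0$ by zero and reduce them modulo $3\delta$. Under this map, the preimage of a $U$-cell that is incorrect for $\delta\mathbf 1_\rho$ is a union of incorrect $(U\cap V_0)$-cells. So the image of our design is a $d$-design $\nu$ for $(V,K,\delta\mathbf 1_\rho)$, and its support lies in the $U_0$-cell of the zero flow.

The function $b'=b-\partial t_0$ vanishes on $U_0$ and has sum $\delta$. Define a flow $t_1$ by $t_1(u,\rho)=-t_1(\rho,u)=b'(u)$ for $u\neq\rho$, and by zero elsewhere. It vanishes on $U_0\times V$, and $\partial(t_0+t_1)=b-\delta\mathbf 1_\rho$. Hence the translate of $\nu$ by $t_0+t_1$ is a $d$-design for $(V,K,b)$ with support in the $U_0$-cell of $t_0$.
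\end{proof}

\subsection{Instances from Pairs of Systems}\label{sec:instances}
Let $\mcS_i=(V_i,K_i,b_i)$, for $i=1,2$, be finite flow systems on disjoint vertex sets, with groups of flows $\Gamma_i$. Put $V=V_1\cup V_2$ and $\Gamma=\Gamma_1\times\Gamma_2$. This is a finite Abelian $3$-group, and we call its elements flows as well. For $U\subseteq V$, a $U$-cell is the product of a $(U\cap V_1)$-cell and a $(U\cap V_2)$-cell, and it is correct if both factors are.

Fix $m\geq1$. A set $U\subseteq V$ is \emph{$n$-small} if $|U\cap V_1|\leq n$ and $|U\cap V_2|\leq nm$. A \emph{scope} is a $1$-small set.

\begin{defi}
The elements of the instance $\mfI=\mfI[\mcS_1;\mcS_2;m]$ are the pairs $(U,E)$ where $U$ is a scope and $E\subseteq\Gamma$ is a $U$-set. Its relations are as follows.
\begin{itemize}
\item For every scope $U$ and every partition of $\Gamma$ into $U$-sets $E_1,\dots,E_r$, some of which may be empty, the tuple $((U,E_S))_{S\subseteq[r]}$ belongs to $R$.
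\item We have $(U,E)\approx(U',E')$ if, and only if, $E$ and $E'$ contain the same flows among those that are correct on $U\cup U'$.
\end{itemize}
The instance $\mfI^0=\mfI^0[\mcS_1;\mcS_2;m]$ is defined in the same way, with $b_1$ and $b_2$ replaced by $0$.
\end{defi}

The two instances have the same universe $I$ and the same relation $R$.

\begin{lem}\label{lem:yes}
$\mfI^0\to\mfA$.
\end{lem}
\begin{proof}
Map $(U,E)$ to $1$ if $E$ contains the zero flow, and to $0$ otherwise. The zero flow lies in exactly one part of each partition, and it is correct everywhere when $b_1$ and $b_2$ are $0$.
\end{proof}

\section{Indistinguishability by Linear-Algebraic Operators}

In this section we show that consistency of the two systems hides the difference between $\mfI^0$ and $\mfI$ from linear algebra over every field. The word ``correct'' always refers to $b_1$ and $b_2$.

\begin{thm}\label{thm:equiv}
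Let $k,m\geq1$. If $\mcS_1$ is $3k$-consistent and $\mcS_2$ is $3km$-consistent, then $\mfI^0[\mcS_1;\mcS_2;m]$ and $\mfI[\mcS_1;\mcS_2;m]$ satisfy the same sentences of $\LA^k$.
\end{thm}

\begin{proof}
By taking products of designs for the two systems, we obtain the following.
\begin{itemize}
\item[(D)] If $U_0$ is $3k$-small, then each correct $U_0$-cell contains the support of a function $\nu\colon\Gamma\to\F_3$ of total weight $1$ that gives weight $0$ to every incorrect $U$-cell, for every $3k$-small $U$.
\end{itemize}
Some $U$-cell must have non-zero weight, and this gives an extension property.
\begin{itemize}
\item[(E)] If $U_0\subseteq U$ are $3k$-small, then each correct $U_0$-cell contains a correct $U$-cell.
\end{itemize}

The group $\Gamma$ acts on $I$ by $(U,E)+t=(U,E+t)$, and the result depends only on the $U$-cell of $t$. For a tuple $\bar a$ over $I$, let $U(\bar a)$ be the union of the scopes of its entries. We prove by induction on $\phi\in\LA^k$ that, for all $\bar a\in I^k$ and all $t_0$ that are correct on $U(\bar a)$,
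\begin{equation}\label{eq:claim}
\mfI^0\models\phi[\bar a]\quad\Longleftrightarrow\quad\mfI\models\phi[\bar a+t_0].
\end{equation}
The theorem follows by taking a tuple $\bar a$ with $U(\bar a)=\emptyset$.

Every translation preserves equality and $R$ in both directions. If $t_0$ is correct on $U\cup U'$, then translation by $t_0$ maps the flows $t$ with $\partial t=0$ on $U\cup U'$ bijectively to the flows that are correct on $U\cup U'$. This proves~\eqref{eq:claim} for atomic formulae. Negation and conjunction are immediate. For an existential quantifier, suppose that one of the two sides has a witness with scope $U$. By (E) we may change $t_0$ within its $U(\bar a)$-cell so that it is also correct on $U$. Translation by $t_0$ or by $-t_0$ then gives a witness on the other side.

It remains to treat a formula $\mathcal Q_\mcK\,\bar x\bar y\,(\phi_1,\dots,\phi_s)$ over a field $\F$, where $\bar x$ and $\bar y$ have length $\ell\leq k/2$. Let $M_i$ and $M'_i$ be the matrices defined by $\phi_i$ in $(\mfI^0,\bar a)$ and in $(\mfI,\bar a+t_0)$. We construct an invertible matrix $D$, independent of $i$, with $M_i'D=DM_i$. We drop the index $i$ from now on.

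Put $U_0=U(\bar a)$, and let $T(U)$ be the set of flows in the $U_0$-cell of $t_0$ that are correct on $U$. Partition $I^\ell$ into \emph{blocks} according to the sequence of scopes of a tuple. For a block $\alpha$, let $U_\alpha$ be the union of these scopes, and let $P_\alpha(t)$ be the permutation matrix by which $t$ acts on $\F^\alpha$. It depends only on the $U_\alpha$-cell of $t$. Note that the union of $U_0$ with any three sets $U_\alpha$ is $3k$-small. For blocks $\alpha,\beta$, the induction hypothesis says that the corresponding submatrices satisfy
\begin{equation}\label{eq:local}
M'_{\alpha\beta}\,P_\beta(t)=P_\alpha(t)\,M_{\alpha\beta}\qquad\text{for all } t\in T(U_\alpha\cup U_\beta).
\end{equation}

\smallskip\noindent\emph{Characteristic $3$.}
Take $\nu$ from (D) for the $U_0$-cell of $t_0$. Let $D$ be block-diagonal with blocks
\[ D_\alpha=\sum_{t\in\Gamma}\nu(t)P_\alpha(t). \]
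The matrices $P_\alpha(t)$ commute and $|\Gamma|$ is a power of $3$. Hence $D_\alpha^{|\Gamma|}=\sum_t\nu(t)P_\alpha(|\Gamma|t)$ is the identity matrix, and $D$ is invertible. The difference of the two sides of~\eqref{eq:local} is constant on each $(U_\alpha\cup U_\beta)$-cell. A cell of non-zero weight is correct and meets the support of $\nu$, so the difference vanishes on it. Summing with the weights $\nu(t)$ gives $M'_{\alpha\beta}D_\beta=D_\alpha M_{\alpha\beta}$.

\smallskip\noindent\emph{Characteristic different from $3$.}
By the Noether--Deuring theorem we may assume that $\F$ is algebraically closed. By Maschke's theorem, each $\F^\alpha$ is a direct sum of non-zero subspaces $c$ on which $\Gamma$ acts by a character $\psi_c$. We call these subspaces \emph{components} and put $U_c=U_\alpha$. The value $\psi_c(t)$ depends only on the $U_c$-cell of $t$. In terms of components, \eqref{eq:local} becomes
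\begin{equation}\label{eq:char}
M'_{cc'}=\frac{\psi_c(t)}{\psi_{c'}(t)}\,M_{cc'}\qquad\text{for all } t\in T(U_c\cup U_{c'}).
\end{equation}
The set $T(U_c\cup U_{c'})$ is non-empty by (E). Write $c\sim c'$ if $\psi_c/\psi_{c'}$ is constant on it, and in that case denote the constant by $\kappa(c,c')$.

The relation $\sim$ is reflexive and symmetric. Suppose that $c\sim c'\sim c''$, and let $t\in T(U_c\cup U_{c''})$. By (E), the $(U_0\cup U_c\cup U_{c''})$-cell of $t$ contains a flow $t'$ that is also correct on $U_{c'}$. Therefore
\[ \frac{\psi_c(t)}{\psi_{c''}(t)}=\frac{\psi_c(t')}{\psi_{c'}(t')}\cdot\frac{\psi_{c'}(t')}{\psi_{c''}(t')}=\kappa(c,c')\kappa(c',c''). \]
So $\sim$ is an equivalence relation and $\kappa(c,c'')=\kappa(c,c')\kappa(c',c'')$. Choose a representative in each class, and let $D$ act on $c$ as the non-zero scalar $z_c=\kappa(c,c^*)$, where $c^*$ represents the class of $c$.

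If $c\sim c'$, then~\eqref{eq:char} gives $M'_{cc'}z_{c'}=z_cM_{cc'}$. If $c\not\sim c'$, then~\eqref{eq:char} holds with two different scalars, so $M_{cc'}$ and $M'_{cc'}$ are both zero. Thus $M'D=DM$, and the induction is complete.
\end{proof}

\section{Recovering Solutions from Homomorphisms}

We come to the main technical result. It says that the fixed structure $\mfB$ detects the imbalance of $\mcS_1$, however large its ring may be. The order of the quantifiers matters: $m$ does not depend on $\mcS_2$, so we are free to choose $\mcS_2$ afterwards.

\begin{thm}\label{thm:sound}
For every finite unbalanced flow system $\mcS_1$ there is an $m\geq1$ such that, for every finite unbalanced flow system $\mcS_2$, we have $\mfI[\mcS_1;\mcS_2;m]\not\to\mfB$.
\end{thm}

The proof occupies the rest of this section. We fix $\mcS_1$ and assume, for a contradiction, that for every $m$ there is a finite unbalanced $\mcS_2$ with $\mfI[\mcS_1;\mcS_2;m]\to\mfB$. We proceed in five steps.
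\begin{enumerate}
\item A homomorphism to $\mfB$ gives colours to sets of flows. Since $\mcS_2$ is unbalanced, many disjoint sets have non-zero residue.
\item By Ramsey's theorem and compactness, we turn these sets into a copy of $\N$. Each local set of flows of $\mcS_1$ thereby obtains an infinite sequence of bits.
\item On short arithmetic progressions, these sequences behave like the parity of $\val(n-\theta)$ for some $\theta$.
\item The progressions can be patched together, and each sequence determines a single $\theta\in\Z_3$.
\item These numbers form an additive measure, from which we obtain a solution of $\mcS_1$.
\end{enumerate}

\subsection*{(1) Many cells of non-zero residue}
Let $h\colon\mfI[\mcS_1;\mcS_2;m]\to\mfB$, where $\mcS_2$ is unbalanced. If $E$ is both a $U$-set and a $U'$-set, for scopes $U$ and $U'$, then $(U,E)\approx(U',E)$. So we may write $h(E)$ for $h(U,E)$. We define the colour of $E$, and thereby its residue and its bit, by
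\[ \col(E)=\dec\bigl(h(E),h(\Gamma\setminus E)\bigr). \]
For every scope $U$ the following hold.
\begin{itemize}
\item[(C1)] If $s<r$ and $E_1,\dots,E_s$ are pairwise disjoint $U$-sets, then there are integers $a_1,\dots,a_s$ with $\col(E_S)=\col(a_S)$ for all $S\subseteq[s]$.
\item[(C2)] If two $U$-sets contain the same correct $U$-cells, then they have the same colour.
\end{itemize}
For (C1), complete the sets to a partition of $\Gamma$ into $r$ parts, and use the definition of $R^\mfB$ and Lemma~\ref{lem:decode}. For (C2), note that the two sets are related by $\approx$, and so are their complements. By (C1), the residue is additive on disjoint $U$-sets. The residue of $\emptyset$ is $0$ and that of $\Gamma$ is $1$, since $R^\mfB$ forces $h(\emptyset)=0$ and $h(\Gamma)=1$.

\begin{lem}\label{lem:cells}
For every $n\leq m$ there is a set $W\subseteq V_2$ with $|W|\leq n$ such that at least $n+1$ of the $W$-cells have non-zero residue.
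\end{lem}
\begin{proof}
For $n=0$ take $W=\emptyset$. Suppose that $W$ is as required for some $n<m$. For each $u\in V_2$, every $W$-cell of non-zero residue contains a $(W\cup\{u\})$-cell of non-zero residue, by additivity. Fix one $W$-cell $C$ of non-zero residue. It suffices to find $u$ for which $C$ contains two such cells.

Otherwise, for every $u\in V_2$ there is exactly one $(W\cup\{u\})$-cell $C_u\subseteq C$ of non-zero residue. By (C2), $C_u$ is correct. For $u,w\in V_2$ let $t^*(u,w)$ be the common value of the flows in $C_u$ at $(u,w)$. For $x\in K_2$, the set $\{t\in C: t(u,w)=x\}$ is a $(W\cup\{u\})$-set, and so its residue is non-zero exactly when $x=t^*(u,w)$. It is also a $(W\cup\{w\})$-set, and so its residue is non-zero exactly when $-x=t^*(w,u)$. Hence $t^*$ is a flow on $V_2$. It is correct at every vertex, which is impossible as $\mcS_2$ is unbalanced.
\end{proof}

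\subsection*{(2) From cells to infinite sequences}
Let $\mcX$ be the finite set of those subsets of $\Gamma_1$ that are $\{u\}$-sets for some $u\in V_1$. Call $X_1,\dots,X_s\in\mcX$ \emph{compatible} if they are pairwise disjoint and are $\{u\}$-sets for a common $u$. Any number of them may be empty.

\begin{defi}
Let $1\leq N\leq\infty$. An \emph{array of length $N$} assigns a colour $c(X,n)\in\F_3\times\F_2$ to all $X\in\mcX$ and $n\in\N$ with $n\leq N$, subject to the following conditions.
\begin{itemize}
\item[(A1)] If $s<r$, the sets $X_1,\dots,X_s$ are compatible, and $n_1,\dots,n_s\in\N$ have sum at most $N$, then there are integers $a_1,\dots,a_s$ with $c(X_S,n_S)=\col(a_S)$ for all $S\subseteq[s]$.
\item[(A2)] The colours $c(\emptyset,1)$ and $c(\Gamma_1,0)$ have non-zero residue.
\item[(A3)] If $X$ is an incorrect $\{u\}$-cell, then $c(X,n)=c(\emptyset,n)$ for all $n$.
\end{itemize}
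\end{defi}

\begin{lem}\label{lem:array}
There is an array of infinite length.
\end{lem}
\begin{proof}
Let $N$ be finite, let $m$ be large, and take $\mcS_2$ and $h$ from our assumption. Lemma~\ref{lem:cells} gives $W\subseteq V_2$ with $|W|\leq m$ and distinct $W$-cells $C_0,\dots,C_m$ of non-zero residue. For $X\in\mcX$ and $J\subseteq[m]$ put
\[ \langle X,J\rangle=\bigl((X\times\Gamma_2)\cap C_0\bigr)\cup\bigcup_{j\in J}C_j. \]
If $X$ is a $\{u\}$-set, then this is a $(\{u\}\cup W)$-set, and $\{u\}\cup W$ is a scope. Label each $J$ with the function $X\mapsto\col\langle X,J\rangle$. There are at most $6^{|\mcX|}$ labels, a bound that depends only on $\mcS_1$. So, if $m$ is large enough, Ramsey's theorem gives $P\subseteq[m]$ of size $N$ such that the label of $J\subseteq P$ depends only on $|J|$. Define $c(X,n)=\col\langle X,J\rangle$ for any $J\subseteq P$ of size $n$.

To check (A1), choose pairwise disjoint $J_l\subseteq P$ of sizes $n_l$ and apply (C1) to the sets $\langle X_l,J_l\rangle$. Condition (A2) holds because $\langle\emptyset,\{j\}\rangle=C_j$ and $\langle\Gamma_1,\emptyset\rangle=C_0$. Condition (A3) follows from (C2).

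Thus there are arrays of every finite length. There are finitely many of each length, and the restriction of an array to a smaller length is an array. K\H{o}nig's lemma now gives an array of infinite length.
\end{proof}

We fix such an array and have no further use for $\mcS_2$. Write $\gamma_X(n)$ for the residue of $c(X,n)$ and $\beta_X(n)$ for its bit.

\subsection*{(3) Short progressions}
The integers provided by (A1) may change from one application to the next, and they need not be equal for equal pairs $(X_l,n_l)$. We now show that they are nevertheless rigid enough.

We say that a sequence $\beta\colon\N\to\F_2$ \emph{follows} $\theta\in\Q_3$ \emph{to depth $j$} on a set $P\subseteq\N$ if
\[ \beta(n)\equiv\val(n-\theta)\pmod 2\qquad\text{for all $n\in P$ with } \val(n-\theta)<j. \]
This property depends only on $\theta$ modulo $3^j$. The \emph{$j$-window at $n$} is the set $\{n+3^ji : 0\leq i\leq81\}$.

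\begin{lem}\label{lem:compare}
Let $P\subseteq\N$ consist of at least $81$ consecutive terms of a progression with difference $3^j$. Let $\theta\in\Z_3$ be congruent to the elements of $P$ modulo $3^j$, and let $\theta'\in\Q_3$.
\begin{enumerate}
\item[(a)] If $\beta$ follows both $\theta$ and $\theta'$ to depth $j+2$ on $P$, then $\theta\equiv\theta'\pmod{3^j}$.
\item[(b)] If $\beta$ follows both to depth $j+4$ on $P$, then $\theta\equiv\theta'\pmod{3^{j+3}}$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $P$ meets every residue class modulo $3^{j+4}$ within its class modulo $3^j$. So $\val(n-\theta)$ takes each of the values $j,\dots,j+3$ on $P$. Let $e=\val(\theta-\theta')$. If $e<j$, then $\val(n-\theta')=e$ throughout $P$, so $\beta$ is constant on $P$. This contradicts the occurrence of the values $j$ and $j+1$, and proves (a). For (b), suppose that $j\leq e\leq j+2$, and choose $n\in P$ with $\val(n-\theta)=e+1$. Then $\val(n-\theta')=e$, so $\beta(n)$ is congruent to both $e$ and $e+1$, which is absurd.
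\end{proof}

Call $j\in\N$ \emph{good} if $j=0$, or if there is an $n^*\in\N$ such that
\begin{equation}\label{eq:good}
\bigl(\beta_\emptyset(n^*),\ \beta_\emptyset(n^*+3^j),\ \beta_\emptyset(n^*+2\cdot3^j)\bigr)\equiv(j,\,j+1,\,j)\pmod 2.
\end{equation}

\begin{lem}\label{lem:window}
Let $j$ be good, let $X_1,X_2$ be compatible and let $n_0,n_1,n_2\in\N$. Then there are $\eta_S\in\Q$, for $S\subseteq\{1,2\}$, such that
\[ \eta_\emptyset+\eta_{\{1,2\}}=\eta_{\{1\}}+\eta_{\{2\}} \]
and $\beta_{X_S}$ follows $\eta_S$ to depth $j+4$ on the $j$-window at $n_0+n_S$. If $j=0$, then all $\eta_S$ lie in $\Z_3$.
\end{lem}
\begin{proof}
Take $n^*$ as in~\eqref{eq:good} if $j>0$, and $n^*=0$ otherwise. Let $L=54\cdot81$, so that $L+4<r$. Apply (A1) to the pairs
\[ (\emptyset,n_0),\quad (X_1,n_1),\quad (X_2,n_2),\quad (\emptyset,n^*) \]
and $L$ copies of $(\emptyset,3^j)$. Denote the resulting integers by $a_0,a_1,a_2,a^*$ and $w_1,\dots,w_L$.

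We claim that all $w_l$ have the same finite valuation $e$. If $j=0$, this holds with $e=0$ by (A2). Let $j>0$ and put $y=2a^*-1$. For any $l\neq l'$, the valuations of
\begin{equation}\label{eq:triple}
y,\qquad y+2w_l,\qquad y+2w_l+2w_{l'}
\end{equation}
are congruent to $j,j+1,j$ modulo $2$. In particular $w_l\neq0$. Suppose that $\val(w_l)<\val(w_{l'})$. One of $y$ and $y+2w_l$ has valuation at most $\val(w_l)$, and adding $2w_{l'}$ to it leaves its valuation unchanged. This contradicts the pattern of~\eqref{eq:triple}, either for $(l',l)$ or for $(l,l')$, and the claim follows.

There are $54$ units modulo $81$. After renumbering, we may therefore assume that $w_1,\dots,w_{81}$ are congruent modulo $3^{e+4}$.

Next we show that $e\equiv j\pmod2$, which is clear for $j=0$. For $j>0$, consider~\eqref{eq:triple} with $l=1$ and $l'=2$. We have $\val(y)\geq e$, since otherwise the three valuations would be equal. After division by $3^e$, the three numbers are pairwise incongruent modulo $3$. So two of them have valuation exactly $e$. By the pattern of parities these are the first and the last, and thus $e\equiv j$.

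Now put
\[ y_S=2(a_0+a_S)-1,\qquad \eta_S=n_0+n_S-\frac{3^j\,y_S}{2w_1}. \]
These numbers satisfy the required linear relation, and they lie in $\Z_3$ if $j=0$. For $n=n_0+n_S+3^ji$ with $0\leq i\leq81$ we have
\[ \val(n-\eta_S)=j-e+\val(y_S+2iw_1). \]
If this is less than $j+4$, then $\val(y_S+2iw_1)<e+4$, and so
\[ \val(y_S+2iw_1)=\val\bigl(y_S+2(w_1+\dots+w_i)\bigr). \]
By the choice of our integers, the parity of the right-hand side is $\beta_{X_S}(n)$. As $j-e$ is even, the lemma follows.
\end{proof}

\subsection*{(4) Patching the progressions together}

\begin{lem}\label{lem:phase}
Every $j\in\N$ is good. For every $X\in\mcX$ there is a unique $\theta_X\in\Z_3$ such that $\beta_X(n)\equiv\val(n-\theta_X)\pmod2$ for all $n\in\N$ with $n\neq\theta_X$.
\end{lem}
\begin{proof}
We show by induction on $j$ that $j$ is good and that each $\beta_X$ follows some $\theta_X^{(j)}\in\Z_3$ to depth $j+3$ on all of $\N$, where $\theta_X^{(j)}\equiv\theta_X^{(j-1)}\pmod{3^j}$ if $j>0$.

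By definition $0$ is good. For $j>0$, choose $n^*\in\N$ with $\val(n^*+3^j-\theta_\emptyset^{(j-1)})=j+1$. The corresponding valuations at $n^*$ and at $n^*+2\cdot3^j$ are both $j$. Since $\beta_\emptyset$ follows $\theta_\emptyset^{(j-1)}$ to depth $j+2$, we obtain~\eqref{eq:good}.

Fix $X$. Let $P=\N$ if $j=0$, and let $P=\{n\in\N: n\equiv\theta_X^{(j-1)}\pmod{3^j}\}$ otherwise. For each $n\in P$, apply Lemma~\ref{lem:window} with $X_1=X$, $X_2=\emptyset$, $n_0=n$ and $n_1=n_2=0$. This gives a number $\eta(n)$ which $\beta_X$ follows to depth $j+4$ on the $j$-window at $n$. We have $\eta(n)\equiv n\pmod{3^j}$. For $j=0$ this says that $\eta(n)\in\Z_3$, and for $j>0$ it follows from Lemma~\ref{lem:compare}(a), applied to $\theta_X^{(j-1)}$ and $\eta(n)$.

The $j$-windows at $n$ and at $n+3^j$ have $81$ terms in common. By Lemma~\ref{lem:compare}(b), all the numbers $\eta(n)$ for $n\in P$ are therefore congruent modulo $3^{j+3}$. Let $\theta_X^{(j)}$ be one of them. Then $\beta_X$ follows $\theta_X^{(j)}$ to depth $j+3$ on $P$. For $n\notin P$ we have $\val(n-\theta_X^{(j)})=\val(n-\theta_X^{(j-1)})<j$, and the induction hypothesis applies. This completes the induction.

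The sequence $\theta_X^{(j)}$ converges to some $\theta_X\in\Z_3$. If $n\neq\theta_X$, then for large $j$ we have $\val(n-\theta_X)=\val(n-\theta_X^{(j)})<j+3$. Hence $\theta_X$ is as required. If $\theta'$ is another such number, then Lemma~\ref{lem:compare}(a) gives $\theta'\equiv\theta_X\pmod{3^j}$ for every $j$.
\end{proof}

\subsection*{(5) A solution of the first system}
For $X\in\mcX$ define $\mu(X)=\theta_\emptyset-\theta_X\in\Z_3$.

\begin{lem}\label{lem:measure}
The function $\mu$ has the following properties.
\begin{enumerate}
\item[(a)] If $X_1,X_2$ are compatible, then $\mu(X_1\cup X_2)=\mu(X_1)+\mu(X_2)$.
\item[(b)] If $X$ is an incorrect $\{u\}$-cell, then $\mu(X)=0$.
\item[(c)] $\mu(\Gamma_1)$ is a unit of $\Z_3$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\Delta=\theta_\emptyset+\theta_{X_1\cup X_2}-\theta_{X_1}-\theta_{X_2}$. We have to show that $\Delta=0$. Suppose instead that $j=\val(\Delta)$ is finite. Choose natural numbers $n_0\equiv\theta_\emptyset$ and $n_l\equiv\theta_{X_l}-\theta_\emptyset$ modulo $3^j$, for $l=1,2$. Then $n_0+n_S\equiv\theta_{X_S}\pmod{3^j}$ for all four sets $S\subseteq\{1,2\}$. Take the numbers $\eta_S$ from Lemma~\ref{lem:window}. By Lemma~\ref{lem:compare}(b), we have $\eta_S\equiv\theta_{X_S}\pmod{3^{j+3}}$. The linear relation between the $\eta_S$ now gives $\val(\Delta)\geq j+3$, a contradiction.

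(b) This follows from (A3) and the uniqueness of $\theta_X$.

(c) By (A1), residues are additive, so $\gamma_X(n)=\gamma_X(0)+n\gamma_\emptyset(1)$ and $\gamma_\emptyset(0)=0$. Choose $n$ with $\val(n-\theta_X)=1$. Then $\beta_X(n)=1$, and since $c(X,n)$ is the colour of an integer, $\gamma_X(n)=2$. Hence
\[ \gamma_X(0)+\theta_X\gamma_\emptyset(1)\equiv2\pmod3 \]
for every $X$. Comparing the cases $X=\Gamma_1$ and $X=\emptyset$, we get $\gamma_{\Gamma_1}(0)\equiv\mu(\Gamma_1)\gamma_\emptyset(1)\pmod3$. The left-hand side is non-zero by (A2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
The ring $K_1$ is a quotient of $\Z_3$, so we may read the values of $\mu$ in $K_1$. For $u,w\in V_1$ put
\[ t^*(u,w)=\sum_{x\in K_1}x\cdot\mu\bigl(\{t\in\Gamma_1: t(u,w)=x\}\bigr). \]
The conditions $t(u,w)=x$ and $t(w,u)=-x$ define the same member of $\mcX$. Hence $t^*(w,u)=-t^*(u,w)$, and $t^*$ is a flow.

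Fix $u$, let $C$ range over the $\{u\}$-cells of $\Gamma_1$, and choose a flow $t_C$ in each $C$. By Lemma~\ref{lem:measure}(a) we have $t^*(u,w)=\sum_C t_C(u,w)\mu(C)$. Summing over $w$ and using parts (b) and (a), we obtain
\[ \partial t^*(u)=\sum_C\partial t_C(u)\,\mu(C)=b_1(u)\sum_C\mu(C)=b_1(u)\,\mu(\Gamma_1). \]
By part (c) we can form the flow $\mu(\Gamma_1)^{-1}t^*$, and it is correct on all of $V_1$. This is impossible, because $\mcS_1$ is unbalanced.
\end{proof}

\section{Main Results}

It remains to choose the parameters in the right order and to draw the consequences for logics and algorithms.

\begin{thm}\label{thm:main}
Let $(\mfA,\mfB)$ be the Boolean template of Definition~\ref{def:template}. Then $\PCSP(\mfA,\mfB)$ is solved in polynomial time by AIP. For every $k$ there are structures $\mfI^0\to\mfA$ and $\mfI\not\to\mfB$ that satisfy the same sentences of $\LA^k$. In particular, no sentence of $\LA^\omega$ solves $\PCSP(\mfA,\mfB)$.
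\end{thm}
\begin{proof}
The first assertion is Lemma~\ref{lem:aip}. Given $k\geq1$, use Theorem~\ref{thm:systems} to choose a finite unbalanced $3k$-consistent system $\mcS_1$. Let $m$ be the number that Theorem~\ref{thm:sound} provides for $\mcS_1$. Use Theorem~\ref{thm:systems} again to choose a finite unbalanced $3km$-consistent system $\mcS_2$. Then $\mfI^0[\mcS_1;\mcS_2;m]\to\mfA$ by Lemma~\ref{lem:yes}, and $\mfI[\mcS_1;\mcS_2;m]\not\to\mfB$ by the choice of $m$. The two instances satisfy the same sentences of $\LA^k$ by Theorem~\ref{thm:equiv}.
\end{proof}

By the facts about $\LA^\omega$ recalled in the preliminaries, we obtain the following.

\begin{cor}\label{cor:rank}
There is a polynomial-time Boolean promise constraint satisfaction problem that is not solvable in rank logic, nor in any other extension of fixed-point logic by linear-algebraic operators over fields. No fixed dimension of the invertible-map test, even with all primes, separates its positive from its negative instances.
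\end{cor}

The theorem also limits concrete algorithms. For a finite set $Q$ of primes, the algorithm $\mathrm{Singl}(\mathrm{AC}+\bigwedge_{p\in Q}\mathcal Z_p^k)$ of~\cite{Zhuk26} keeps a list of possible values for each variable. It tentatively fixes a variable to a value, establishes arc consistency, and tests the $k$-th level of the affine relaxation over $\F_p$ for each $p\in Q$. Values that fail are deleted until nothing changes. For suitable $k$ and $Q$, this solves any given finite CSP with a weak near-unanimity polymorphism.

\begin{cor}
There are no $k$ and $Q$ for which $\mathrm{Singl}(\mathrm{AC}+\bigwedge_{p\in Q}\mathcal Z_p^k)$ solves $\PCSP(\mfA,\mfB)$. This remains true if a fixed level of the Sherali--Adams relaxation is added to the tests.
\end{cor}
\begin{proof}
The deleted values form a bounded number of relations on the instance, computed by nested inflationary inductions. The unknowns and equations of each test are indexed by tuples of bounded length with labels from a fixed finite set, and the coefficients are first-order definable from the current lists. Solvability over $\F_p$ is a comparison of two ranks, and the feasibility of linear programs is definable in FPC~\cite{ADH15}. So the accepted instances are definable in rank logic, and Theorem~\ref{thm:main} applies.
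\end{proof}

Our proof gives no useful bound on the size of the instances in terms of $k$, because $m$ comes from Ramsey's theorem and a compactness argument. It would be interesting to know whether some tractable finite template requires polynomially many variables. We also leave open whether fixed-point logic with counting, extended by the solvability of linear equations over $\Z$, solves every tractable promise problem with a finite template.

\begin{thebibliography}{99}

\bibitem{ADH15} M.~Anderson, A.~Dawar, and B.~Holm. Solving linear programs without breaking abstractions. \emph{J.~ACM}, 62(6), 2015.

\bibitem{ABD09} A.~Atserias, A.~Bulatov, and A.~Dawar. Affine systems of equations and counting infinitary logic. \emph{Theoret. Comput. Sci.}, 410(18), 2009.

\bibitem{Barto19} L.~Barto. Promises make finite (constraint satisfaction) problems infinitary. In \emph{Proc. LICS}, 2019.

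\bibitem{BBKO21} L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J.~ACM}, 68(4), 2021.

\bibitem{BHZ26} L.~Barto, M.~Hadek, and D.~Zhuk. Toward a uniform algorithm and uniform reduction for constraint problems. arXiv:2604.06335, 2026.

\bibitem{BK22} L.~Barto and M.~Kozik. Combinatorial gap theorem and reductions between promise CSPs. In \emph{Proc. SODA}, 2022.

\bibitem{BR98} P.~Beame and S.~Riis. More on the relative strength of counting principles. In \emph{Proof Complexity and Feasible Arithmetics}, DIMACS Series 39. AMS, 1998.

\bibitem{BG19} J.~Brakensiek and V.~Guruswami. An algorithmic blend of LPs and ring equations for promise CSPs. In \emph{Proc. SODA}, 2019.

\bibitem{Bul17} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proc. FOCS}, 2017.

\bibitem{CFI92} J.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12(4), 1992.

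\bibitem{CR62} C.~W. Curtis and I.~Reiner. \emph{Representation Theory of Finite Groups and Associative Algebras}. Interscience, 1962.

\bibitem{DGL23} A.~Dawar, E.~Gr\"adel, and M.~Lichter. Limitations of the invertible-map equivalences. \emph{J.~Logic Comput.}, 33(5), 2023. arXiv:2109.07218.

\bibitem{DGP19} A.~Dawar, E.~Gr\"adel, and W.~Pakusa. Approximations of isomorphism and logics with linear-algebraic operators. In \emph{Proc. ICALP}, 2019.

\bibitem{DGHL09} A.~Dawar, M.~Grohe, B.~Holm, and B.~Laubner. Logics with rank operators. In \emph{Proc. LICS}, 2009.

\bibitem{DH17} A.~Dawar and B.~Holm. Pebble games with algebraic rules. \emph{Fund. Inform.}, 150, 2017.

\bibitem{GP19} E.~Gr\"adel and W.~Pakusa. Rank logic is dead, long live rank logic! \emph{J.~Symb. Log.}, 84(1), 2019.

\bibitem{KB79} R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J.~Comput.}, 8(4), 1979.

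\bibitem{Lar25} A.~Larrauri. Ineffectiveness for search and undecidability of PCSP meta-problems. arXiv:2504.04639, 2025.

\bibitem{Lic23} M.~Lichter. Separating rank logic from polynomial time. \emph{J.~ACM}, 70(2), 2023. arXiv:2104.12999.

\bibitem{Mot25} A.~Mottet. Algebraic and algorithmic synergies between promise and infinite-domain CSPs. arXiv:2501.13740, 2025.

\bibitem{OC22} A.~\'O~Conghaile. Cohomology in constraint satisfaction and structure isomorphism. In \emph{Proc. MFCS}, 2022.

\bibitem{Rado33} R.~Rado. Studien zur Kombinatorik. \emph{Math.~Z.}, 36, 1933.

\bibitem{Zhuk20} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J.~ACM}, 67(5), 2020.

\bibitem{Zhuk26} D.~Zhuk. Universal algorithms for the constraint satisfaction problem. arXiv:2612.39321, 2026.

\end{thebibliography}

\end{document}
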